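\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\vmax}{\overline{v}}
\newcommand{\vmin}{\underline{v}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{When Are Off-Chain Influence Proofness and\\ Collusion Proofness Compatible?}
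\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transaction fee mechanism (TFM) is \emph{off-chain influence proof} if the miner cannot gain by holding her own auction outside the protocol. It is \emph{strongly collusion proof} if she cannot gain jointly with any one user. Ganesh, Thomas and Weinberg (EC 2024) proved that only trivial TFMs have both properties while also being simple (incentive compatible) for users and for the miner. They conjectured that simplicity for users is not needed.

We remove both simplicity assumptions. Off-chain influence proofness and strong collusion proofness already force arbitrary Bayes-Nash equilibria to be trivial under any one of three conditions: users are ex-post individually rational; or the prior is unbounded; or bids are in plaintext and the prior is continuous with zero in its support.

Some such condition is needed, and the conjecture is false in general. We determine exactly the continuous priors for which it fails. With encrypted bids, these are the bounded priors. With plaintext bids, they are the bounded priors whose ironed virtual values are all at least half the highest value.

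Finally, we fix the number $n$ of users. With encrypted bids and a prior with nonincreasing hazard rate, the two properties are compatible exactly when $nq\ge1$, where $q$ is the probability of a sale at the monopoly price.
\end{abstract}

\section{Introduction}

A blockchain sells the space in each block through a transaction fee mechanism (TFM), whose inputs pass through the hands of a self-interested miner. She can drop bids, invent bids, and strike deals with users. \citet{GTW24} pointed out that she can also announce an auction of her own and censor whoever declines to take part. They call a TFM \emph{off-chain influence proof} if this never raises her revenue.

Their main theorem says that no non-trivial TFM has, for every number of users, an equilibrium with four properties: off-chain influence proofness, strong collusion proofness, on-chain user simplicity, and on-chain miner simplicity \citep[Theorems 6.5 and 6.6]{GTW24}. User simplicity asks that truthful bidding be dominant and ex-post individually rational. Miner simplicity asks that following the protocol be the miner's best response.

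The theorem leaves open whether the first two properties really conflict. A designer might hope to obtain both by accepting strategic bidding, as Bitcoin does. \citet[Remark 6.7]{GTW24} conjecture that this hope is vain, and that the impossibility survives without user simplicity. We strengthen their theorem and settle this conjecture. For brevity, we call an equilibrium \emph{resilient} if it is both off-chain influence proof and strongly collusion proof.

\paragraph{Impossibility without simplicity.}
Suppose that a TFM has a resilient equilibrium for each number of users. Bids may be untruthful, strategies may be asymmetric, and the miner need not follow the protocol. Theorem~\ref{thm:main} shows that all these equilibria are trivial if any one of the following holds:
\begin{enumerate}[(a)]
\item the equilibria are ex-post individually rational;
\item the prior is unbounded;
\item bids are in plaintext, and the prior is continuous with zero in its support.
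\end{enumerate}
Case (a) contains the earlier theorem, since individual rationality is one of the three clauses of user simplicity. Cases (b) and (c) ask nothing of the equilibria beyond resilience.

\paragraph{The exact range of the conjecture.}
For every bounded continuous prior, we construct a non-trivial TFM with encrypted bids that is resilient and miner simple for every number of users. Thus, for continuous priors with zero in the support, \emph{resilience is achievable if and only if bids are encrypted and the prior is bounded}. With miner simplicity added, Theorem~\ref{thm:conjecture} gives the answer for all continuous priors in both cryptographic models. For example, for the uniform prior on $[a,b]$, the conjecture always fails with encryption, and it fails in plaintext exactly when $a\ge 3b/4$.

Our construction marks the boundary of the impossibility and is not a practical proposal. Its users state the number of participants in their bids, and they can lose money ex post. We show that any counterexample must violate ex-post individual rationality and use strategies that depend on the number of users.

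\paragraph{Results and Paper Structure.}
Sections~\ref{sec:prelim} and~\ref{sec:model} contain background and the model.
\begin{itemize}
\item Section~\ref{sec:mech} constructs three resilient, miner simple TFMs.
\item Section~\ref{sec:imp} proves the impossibility theorem and settles the conjecture. It also gives a sharp threshold for a fixed number of users, and deduces that no non-trivial prior-independent TFM is resilient for even one market size.
\item Appendix~\ref{app:constant} settles a second conjecture of \citet[Remark 6.2]{GTW24}, that simplicity and collusion proofness make the miner's revenue almost surely constant. It is true in plaintext and false with encryption.
\end{itemize}

\subsection{Related work}

\paragraph{Transaction Fee Mechanism Design.}
The incentive requirements for TFMs originate with \citet{Rou21} and \citet{CS23}. The closest work to ours is \citet{GTW24} and its sequel \citep{GTW26}. The sequel characterizes off-chain influence proofness by a burn identity, treating the burn as a production cost, and classifies deterministic simple plaintext mechanisms. Lemma~\ref{lem:opt} is a version of that viewpoint, which we prove in the generality we need. Lemma~\ref{lem:interim} is the first step of the proof in \citet{GTW24}, and it goes back to \citet{CS23} and \citet{SCW23}.

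Bayesian TFMs can be collusion proof and still pay the miner. \citet{CSZZ25} achieve this by relaxing dominant strategies, and \citet{WSC24} by assuming a known number of honest users. The latter also observe that Bayesian guarantees become ex-post guarantees when the deviator sees the bids. Neither paper requires off-chain influence proofness, which demands exactly optimal revenue.

\paragraph{Broader Literatures.}
Our constructions borrow classical devices. Side payments that are independent of the payer's report and have mean zero are in the tradition of \citet{AGV79}. Using transfers among bidders to make the seller's revenue deterministic is due to \citet{EF99}, and \citet{CK06} use it against bidder cartels. Cross-checking reports of commonly known information is standard in implementation theory \citep{Mas99}. The additional difficulty here is that the seller belongs to the cartel and can replace any set of bidders by fake ones.

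\section{Preliminaries}\label{sec:prelim}

Each of $n$ users has a value for inclusion and quasi-linear utility. Values are i.i.d.\ from a prior $\T$ on $\R_{\ge0}$ with distribution function $F$. The infimum and supremum of the support are $\vmin$ and $\vmax\le\infty$. We call $\T$ \emph{continuous} if $F$ is continuous.

Given $x:\R_{\ge0}\to[0,1]$ and $p:\R_{\ge0}\to\R$, put $u(v)=vx(v)-p(v)$. The pair $(x,p)$ is \emph{truthful} if $u(v)\ge vx(z)-p(z)$ for all $v,z\ge0$.

\begin{theorem}[\citealp{Mye81}]\label{thm:myerson}
The pair $(x,p)$ is truthful if and only if $x$ is nondecreasing and $u(v)=u(0)+\int_0^v x(z)\,dz$ for all $v$.
\end{theorem}

We assume neither regularity nor a density, so we define virtual values through monopoly prices, in the spirit of \citet{BR89}. Let $\T$ be continuous with finite mean. For a cost $s\ge0$, let
\[
\Pi(s)=\max_{t\ge0}\,(t-s)(1-F(t)).
\]
Let $\tau(s)$ be the smallest maximizer if $s<\vmax$, and let $\tau(s)=\vmax$ otherwise. Define
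\[
r=\tau(0),\qquad q=1-F(r),\qquad \varphi(v)=\int_0^\infty\ind{\tau(s)<v}\,ds .
\]
Thus $r>0$ is the monopoly price and $q>0$ is its probability of sale. If zero is in the support, then $q<1$. The nondecreasing function $\varphi$ is the positive part of the ironed virtual value. The next lemma is standard, and we prove it in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:virtual}
Let $\T$ be continuous with finite mean.
\begin{enumerate}[(1)]
\item $\varphi=0$ on $[0,r]$, $\varphi(v)\le v$ for $v\le\vmax$, and $\varphi(v)=\infty$ for $v>\vmax$. Also $\E(\varphi(v)-s)^+=\Pi(s)$ for all $s\ge0$. In particular, $\E\varphi(v)=rq$.
\item If $(x,p)$ is truthful and $u(0)\ge0$, then $\E\,p(v)\le\E[\varphi(v)x(v)]$. Equality implies that $u(0)=0$ and that $x=0$ on $[0,r)$.
\item Equality holds in (2) if $u(0)=0$ and $x=g\circ\varphi$ for a nondecreasing $g$ with $g(0)=0$.
\end{enumerate}
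\end{lemma}

\section{Model and Definitions}\label{sec:model}

\subsection{Formal Model}

We use the model of \citet{GTW24}. A \emph{block-building process} $\bB$ receives advice from the miner and finitely many bids from some message space. Possibly at random, it decides which bids are included, what each bid pays, and what reward the miner receives. The \emph{burn} is the total payment minus the reward, and it may be negative. The process is anonymous: it treats a bid the same way whoever submits it. This is also assumed in the original theorem, as \citet{GTW26} note. The process may depend on the prior. Our impossibility results allow any block capacity, and our constructions use unlimited supply.

In the \emph{on-chain game}, each user submits a finite, possibly empty, set of bids under identifiers of his own. The miner chooses her advice, forwards some of the bids, and adds fabricated ones. In the \emph{plaintext} model she first sees the contents of the bids. In the \emph{miner-gatekeeper} model the bids are encrypted, and she sees only their identifiers. A user pays for all his forwarded bids and receives his value if at least one is included. The miner's revenue is her reward minus the payments of her fabricated bids.

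For a fixed strategy profile and values $v=(v_1,\dots,v_n)$, let $X_i(v)$ be user $i$'s probability of inclusion, $P_i(v)$ his expected payment, and $B(v)$ the expected burn. The miner's revenue is
\[
\Rev(v)=\sum_iP_i(v)-B(v),\qquad\text{and we put}\quad R=\E\,\Rev(v).
\]
We write $x_i(v_i)$, $p_i(v_i)$ and $u_i(v_i)$ for user $i$'s allocation, payment and utility in expectation over $v_{-i}$. The profile is a \emph{user Bayes-Nash equilibrium} (user BNE) if every user best responds, given the miner's strategy. As in \citet{GTW24}, strategies and incentive conditions cover every value $v_i\ge0$. A user can submit nothing, so $u_i\ge0$ in a user BNE. Throughout, all maps are measurable, and $\bB$ has finite expected payments and reward on each input. Equilibrium payments and revenue are integrable, both ex ante and given any one value.

In the \emph{off-chain game}, the miner commits to a mechanism that turns users' messages into on-chain actions for everyone and additional transfers of either sign. Users may abstain and bid on-chain. Let $\OPT_n$ be the supremum of her expected revenue over all such mechanisms and their user BNEs. We use two facts about this game.
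\begin{itemize}
\item By the revelation principle, every off-chain equilibrium gives a direct mechanism in which each user's interim rules are truthful, with nonnegative utility.
\item Conversely, the miner can run any such direct mechanism that chooses on-chain actions deterministically. She asks each of the $n$ users for one report, censors all bids she has not prescribed, and censors everyone unless she receives exactly these $n$ reports.
\end{itemize}
Our results hold whether or not she may also randomize.

\subsection{Desiderata}

\begin{definition}\label{def:props}
A user BNE of the on-chain game with $n$ users is:
\begin{itemize}
\item \emph{off-chain influence proof} if $R=\OPT_n$;
\item \emph{strongly collusion proof} if, for each user $i$ and value $v_i$, no joint on-chain deviation by $i$ and the miner raises the sum of their utilities in expectation over $v_{-i}$;
\item \emph{resilient} if it has both of these properties;
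\item \emph{(on-chain) miner simple} if the miner gives constant advice, neither censors nor fabricates, and is best responding on-chain;
\item \emph{ex-post individually rational} if $v_iX_i(v)\ge P_i(v)$ for all $i$ and all $v\in\R_{\ge0}^n$;
\item \emph{trivial} if $x_i(v_i)=0$ for all $i$ and all $v_i<\vmax$.
\end{itemize}
\end{definition}

Triviality is the conclusion of \citet[Theorem 6.5]{GTW24}. We call the miner together with one user a \emph{cartel}. Like any user, a colluding user may submit several bids.

\subsection{The Miner's Optimal Off-Chain Revenue}

Let $K_n\subseteq[0,1]^n\times\R$ be the set of pairs (inclusion probabilities, expected burn) produced by joint on-chain actions of the miner and $n$ users. For $y\in\R_{\ge0}^n$, define
\[
W_n(y)=\sup_{(x,b)\in K_n}\ y\cdot x-b .
\]
The number $W_0$ is what the miner can earn with no users. Since $\OPT_n\ge W_0$, it is finite whenever an off-chain influence proof equilibrium exists, and we assume that it is. The function $W_n$ is symmetric, convex, nondecreasing, and $1$-Lipschitz in each coordinate. Replacing a user's bids by fabricated copies excludes him and changes neither the burn nor anyone else's outcome. Hence
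\begin{equation}\label{eq:restrict}
W_n(y_1,\dots,y_{n-1},0)=W_{n-1}(y_1,\dots,y_{n-1}).
\end{equation}

\begin{lemma}\label{lem:opt}
Let $\T$ be continuous with finite mean, and write $\varphi(v)=(\varphi(v_1),\dots,\varphi(v_n))$. Then $\OPT_n=\E\,W_n(\varphi(v))$, and this also bounds the revenue of randomized off-chain mechanisms. In an off-chain influence proof equilibrium, $u_i(0)=0$ and $x_i=0$ on $[0,r)$ for each $i$, and $\varphi(v)\cdot X(v)-B(v)=W_n(\varphi(v))$ almost surely.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:virtual}(2), the revenue of any equilibrium is at most
\[
\E[\varphi(v)\cdot X(v)-B(v)]\le\E\,W_n(\varphi(v)).
\]
Equality throughout implies the last sentence of the lemma.

For the lower bound, take a dense sequence $(x^\ell,b^\ell)$ in $K_n$ and an integer $L$. Given reports $v$, the miner puts $y_i=\min\{\varphi(v_i),\vmax\}$ and selects the first $\ell\le L$ that maximizes $y\cdot x^\ell-b^\ell$. She realizes this pair, using fabricated copies for the users with $y_i=0$. For fixed $v_{-i}$, user $i$'s allocation is a nondecreasing function of $\varphi(v_i)$ that vanishes at zero. She charges the total payments given by Theorem~\ref{thm:myerson} with $u(0)=0$. By Lemma~\ref{lem:virtual}(3), she earns $\E\max_{\ell\le L}(\varphi(v)\cdot x^\ell-b^\ell)$. This increases to $\E\,W_n(\varphi(v))$ as $L\to\infty$.
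\end{proof}

\section{Resilient Mechanisms}\label{sec:mech}

In this section $\T$ is continuous with finite mean. The processes take no advice. In equilibrium, each user submits one bid and the miner forwards exactly these bids. To \emph{abort} is to output an empty block with no payments and no reward. We call a bid \emph{honest} if it comes from a user who is not deviating. In the miner-gatekeeper model, the miner learns nothing from honest bids. A deviation therefore keeps a fixed set of honest bids and adds a fixed list of other bids.

\subsection{The Discounted Posted-Price Mechanism}

We begin with a fixed number of users. An ordinary posted price invites collusion, because a user's fee merely moves money within the cartel. We make that fee a real cost by letting each purchase lower the price for all other buyers.

\begin{definition}[Discounted Posted Price]
Fix $n\ge2$ with $nq\ge1$, and let $\theta=1-1/(nq)$. Bids are encrypted real numbers. The process aborts unless it receives exactly $n$ bids. Otherwise it includes the $N$ bids that are at least $r$, and each of them pays
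\[
r\,\theta^{N-1}(1-1/n)^{-(n-1)}\qquad(\text{with }0^0=1).
\]
Other bids pay nothing, and the miner receives all payments.
\end{definition}

\begin{proposition}\label{prop:posted}
Truthful bidding is a resilient, miner simple user BNE of this mechanism, with revenue $nrq$.
\end{proposition}

\begin{proof}
We have $\E\,\theta^{\ind{v\ge r}}=1-1/n$, so a buyer's expected price is $r$. A user who submits no bid or several bids causes an abort. Hence truthful bidding is a user BNE, and $R=nrq$. Nothing is burnt, so Lemma~\ref{lem:opt} gives $\OPT_n\le nrq$.

Suppose that a cartel with value $v$ keeps $h$ honest bids, where $1\le h\le n-1$. To avoid an abort it must supply $n-h$ bids. Say that $k$ of these are at least $r$. The honest users' expected total payment is
\[
hqr\,\theta^k(1-1/n)^{-(n-h)}\le nqr\,\theta^k ,
\]
because $(1-1/n)^{n-h}\ge h/n$. Equality holds when $h=n-1$. The right side equals $R$ for $k=0$, equals $R-r$ for $k=1$, and is nonincreasing in $k$. So the cartel gets at most $R+(v-r)^+$, which is what it gets in equilibrium. With $h=0$ it gets at most $v\le R+(v-r)^+$, since $R\ge r$.

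Finally, a miner who keeps all $n$ bids and adds another causes an abort. A deviation that drops some user is also available to her cartel with that user at value zero, so it earns at most $R$.
\end{proof}

\subsection{The Fixed-Cost Auction}

Now let $\T$ be bounded. We want a single process that works for every $n$. We choose the burn so that serving one user alone is never profitable, while serving two may be.

Fix $t\in[2\vmax/3,\vmax)$ with $F(t)>0$, and put $\delta=\vmax-t$, so that $2\delta\le t$. The \emph{score} of a report $v$ is $w(v)=(\varphi(v)-t)^+$. A report is \emph{active} if its score is positive. By Lemma~\ref{lem:virtual}(1), active reports exceed $t$, reports up to $\vmax$ have score at most $\delta$, and higher reports have infinite score. The probability $\alpha$ that a draw from $\T$ is active lies in $(0,1)$, because $\Pi(t)>0$ and $F(t)>0$.

\paragraph{The base auction.}
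Let $N$ be the number of active reports. If the scores sum to more than $\delta$, include all active reports and burn $\delta+Nt$. Otherwise include nothing and burn nothing. Let $Y$ indicate a nonempty block. An included user $i$ pays his critical price $\pi_i$, the infimum of the reports with which he would be included. We have $t\le\pi_i\le\vmax$, and $\pi_i$ is nonincreasing in the total score of the others.

Let $M$ be the sum of these payments minus the burn. It depends only on the active reports. A lone active report has critical price $\vmax=\delta+t$, so
\begin{equation}\label{eq:M}
M=0\ \text{ if }N\le1,\qquad\text{and}\qquad M\le(N-1)\,\delta\,Y\ \text{ always}.
\end{equation}
Let $\mu(N)$ be the expectation of $M$ for $N$ independent draws conditioned on being active. Apply Lemma~\ref{lem:virtual}(3) to each user with the others fixed. Both sides of that equality vanish on inactive values, so
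\[
\mu(N)=\E\big(w(v_1)+\dots+w(v_N)-\delta\big)^+ ,
\]
where the draws are conditioned on being active. Thus $\mu(0)=\mu(1)=0$. The sequence $\mu$ is convex, since $(\,\cdot-\delta)^+$ is convex and scores are nonnegative. Also $\mu(2)>0$, because $\Pi(t+\delta/2)>0$ shows that scores exceed $\delta/2$ with positive probability. Put
\[
R_n=\E\,\mu(\Bin(n,\alpha)).
\]
Then $R_0=R_1=0$, and $R_n>0$ for $n\ge2$.

\paragraph{Side charges.}
Fix $n\ge2$ and let $\chi=R_n/(1-(1-\alpha)^{n-1})$. For a profile of $n$ reports, define
\[
c_j=\begin{cases}
0&\text{if $j$ is inactive},\\
\psi&\text{if $j$ is active and }N=1,\\
(\chi-M)/(N-1)&\text{if $j$ is active and }N\ge2.
\end{cases}
\]
Given $N$ active draws, the expectation of $M+\sum_jc_j$ is $g(N)$, where
\[
g(0)=0,\qquad g(1)=\psi,\qquad g(N)=\chi+\frac{\chi-\mu(N)}{N-1}\quad(N\ge2).
\]
Choose the real number $\psi$ so that $\E\,g(\Bin(n-1,\alpha))=R_n$. This is possible because $0<\alpha<1$.

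\begin{lemma}\label{lem:charges}
Let $H\subset[n]$ have size $h$, where $1\le h\le n-1$. Draw the reports in $H$ independently from $\T$. Fix the other reports, and suppose that $k$ of them are active. Put $\Gamma=M+\sum_{j\in H}c_j$.
\begin{enumerate}[(1)]
\item If $k\le1$, then $\E\,\Gamma\le R_n$, with equality when $h=n-1$.
\item If $k\ge2$, then $\E\,\Gamma\le R_n+(k-1)\,\delta\,\E Y$.
\end{enumerate}
Moreover, $\E c_j=0$ when all $n$ reports are drawn from $\T$.
\end{lemma}

\begin{proof}
Let $J\sim\Bin(h,\alpha)$ count the active reports in $H$. Note that $\chi\Pr[J\ge1]\le R_n$, with equality when $h=n-1$. If $k=1$, then $\Gamma=\chi\ind{J\ge1}$, which proves (1) in this case. If $k\ge2$, then $N=J+k$, and \eqref{eq:M} gives
\[
\Gamma=\frac{k-1}{N-1}M+\frac{J}{N-1}\chi\le(k-1)\,\delta\,Y+\chi\ind{J\ge1}.
\]
This proves (2).

If $k=0$, then $\E\,\Gamma=\E\,g(\Bin(h,\alpha))$, which equals $R_n$ for $h=n-1$ by the choice of $\psi$. So for $h=n-1$ we have $\E\,\Gamma=R_n$ whatever the remaining report is. Averaging over that report gives $\E M+(n-1)\E c_j=R_n$. Since $\E M=R_n$, we obtain $\E c_j=0$, and hence also $\E\,g(\Bin(n,\alpha))=R_n$.

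It remains to treat $k=0$ and $h<n-1$. We use a sign-change argument of the kind in \citet{KN63}. For $0\le N\le n$, put
\[
\omega_N=\Pr[\Bin(n,\alpha)=N]\,\big(g(N)-R_n\big).
\]
For every $0\le h\le n$,
\begin{equation}\label{eq:thin}
\E\,g(\Bin(h,\alpha))-R_n=\frac{(1-\alpha)^{h-n}}{\binom nh}\sum_{N=0}^n\omega_N\binom{n-N}{n-h}.
\end{equation}
The left side vanishes for $h=n$ and for $h=n-1$. Therefore $\sum_N\omega_N\ell(N)=0$ for every affine function $\ell$.

Since $\mu$ is convex and $\mu(1)=0$, the ratio $\mu(N)/(N-1)$ is nondecreasing. So $g$ is nonincreasing on $N\ge2$. Also $g(0)<R_n$. Whatever the value of $g(1)$, the set $I=\{N:\omega_N>0\}$ is thus an interval of integers not containing $0$. It is nonempty because $\sum_N\omega_N=0$.

The function $f(N)=\binom{n-N}{n-h}$ is convex on $\{0,\dots,n\}$. Let $\ell$ be the affine function that agrees with $f$ at $\min I-1$ and at $\max I$. Then $f\le\ell$ on $I$, and $f\ge\ell$ outside $I$. Hence
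\[
\sum_N\omega_Nf(N)=\sum_N\omega_N\big(f(N)-\ell(N)\big)\le0,
\]
and \eqref{eq:thin} completes the proof.
\end{proof}

\paragraph{Payments.}
Charging $c_j$ directly would distort user $j$'s report. We instead charge $s_j(v_{-j})=\E_{v_j\sim\T}\,c_j(v)$, which does not depend on his report and has mean zero. This leaves the miner with $Z=M+\sum_js_j$. By Lemma~\ref{lem:charges}, $\E[Z\mid v_j]=R_n$ for every $v_j\ge0$. Here and below, conditioning means integrating out the other coordinates against $\T$.

One more transfer makes her revenue constant. For an ordering of $[n]$, let $S$ be the set of predecessors of $j$. Let $D_j(v)$ be the average of $\E[Z\mid v_S,v_j]-\E[Z\mid v_S]$ over all orderings. Then, identically in the remaining variables,
\begin{equation}\label{eq:D}
\sum_jD_j=Z-R_n,\qquad \E_{v_j}D_j=0,\qquad \E_{v_{-j}}D_j=\E[Z\mid v_j]-\E Z=0 .
\end{equation}
For $n=1$, set $s_1=D_1=0$.

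\begin{definition}[Fixed-Cost Auction]
A bid is an encrypted pair $(n,v)$ of a positive integer and a report. The process aborts unless the first entry of every bid equals the number of bids received. Otherwise it allocates as in the base auction, charges bid $j$ the amount $\pi_jX_j+s_j-D_j$, and gives the miner $R_n$.
\end{definition}

By \eqref{eq:D}, the burn is that of the base auction. If real-valued bids are preferred, the pair $(n,v)$ can be sent as the number $n+v/(1+v)$.

\begin{theorem}\label{thm:fixed}
Let $\T$ be bounded and continuous. For every $n$, bidding $(n,v_i)$ is a resilient, miner simple user BNE of the fixed-cost auction. It is non-trivial for every $n\ge2$.
\end{theorem}

\begin{proof}
The burn is never negative, and it is at least $\vmax$ when the block is nonempty. So a cartel that keeps no honest bid gets at most $(v-\vmax)^+$. The same bound holds for a lone user who submits any set of bids, because he pays the burn plus a nonnegative reward. For $n=1$ the proposed strategy attains this bound. This gives all the on-chain incentive conditions for $n\le1$, where the miner cannot earn more than zero.

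Let $n\ge2$. A user causes an abort unless he submits a single bid with first entry $n$. For each report, $s_j$ and $D_j$ have interim mean zero. Hence truthful reporting is a user BNE, and
\[
u(v)=\E(v-\pi)^+\ge(v-\vmax)^+,
\]
where $\pi$ is the critical price against $n-1$ draws. In equilibrium, a cartel with value $v$ gets $R_n+u(v)$.

Consider a deviation that avoids an abort and keeps a nonempty set $H$ of honest bids. The cartel supplies the other bids, of which $k$ are active. Its own payments cancel, so its net income is the honest users' payments minus the burn. For $j\in H$, integrating over $v_j$ removes $D_j$ and gives $s_j$ the same expectation as $c_j$. The cartel's utility is therefore
\[
\E\,\Gamma+\E\Big[v\cdot\ind{\text{its user is included}}-\sum_{j\notin H}\pi_jX_j\Big].
\]
We bound this using Lemma~\ref{lem:charges}.
\begin{itemize}
\item If $k=0$, it is at most $R_n$.
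\item If $k=1$, the second term is at most $\E(v-\pi')^+$, where $\pi'$ is the critical price against $|H|$ draws. Removing honest reports can only raise the critical price. So the total is at most $R_n+u(v)$.
\item If $k\ge2$, the total is at most $R_n+\big((k-1)\delta+v-kt\big)\E Y$. We have $(k-1)\delta+\vmax-kt=k\delta-(k-1)t\le0$, because $2\delta\le t$. So the total is at most $R_n+(v-\vmax)^+$.
\end{itemize}
This proves strong collusion proofness. Miner simplicity follows as in Proposition~\ref{prop:posted}.

Including a nonempty set $S$ of users burns at least $\delta+|S|t$. Hence $W_n(y)\le\big(\sum_i(y_i-t)^+-\delta\big)^+$, and Lemma~\ref{lem:opt} gives $\OPT_n\le R_n$ for every $n$. Finally, for $n\ge2$ the block is nonempty with positive probability, and values are almost surely below $\vmax$.
\end{proof}

\subsection{A Plaintext Mechanism for Narrow Priors}

Call a continuous prior \emph{narrow} if it is bounded and $\varphi(v)\ge\vmax/2$ almost surely. For a narrow prior, $r=\vmin\ge\vmax/2$ and $q=1$. The uniform prior on $[a,b]$ is narrow exactly when $2a-b\ge b/2$.

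\begin{proposition}\label{prop:narrow}
For every narrow prior, some plaintext process has a resilient, miner simple user BNE for each $n$, and this equilibrium is non-trivial for $n\ge2$.
\end{proposition}

\begin{proof}
A bid consists of an integer and the word yes or no. The process aborts unless all the integers equal the number $n$ of bids. For $n=1$, a yes is included and pays $\vmax$, which is burnt, and a no causes an abort. For $n\ge2$, put $R_n=n\vmin-\vmax\ge0$ and proceed as follows.
\begin{itemize}
\item If all bids say yes, all are included and each pays $\vmin$. The miner gets $R_n$.
\item If exactly one says no, the block is empty and each yes pays $R_n/(n-1)$. The miner gets $R_n$.
\item Otherwise the process aborts.
\end{itemize}
The burn is $\vmax$ for a nonempty block and zero for an empty one. Users state the true $n$. A user says yes when his value is at least $\vmin$, or at least $\vmax$ if $n=1$.

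For $n\le1$, the on-chain conditions hold as in Theorem~\ref{thm:fixed}. For $n\ge2$, the others almost surely say yes, so each user faces the price $\vmin$, and a cartel gets $R_n+(v-\vmin)^+$. Under any deviation, an empty block gives the cartel at most $R_n$. A nonempty block gives it at most $v+(n-1)\vmin-\vmax=R_n+v-\vmin$. The miner alone gets at most $R_n$ in either case. Finally, Lemma~\ref{lem:opt} gives $\OPT_n\le\E(\sum_i\varphi(v_i)-\vmax)^+$. This is zero for $n\le1$, and by narrowness it equals $R_n$ for $n\ge2$.
\end{proof}

\section{Impossibility Results}\label{sec:imp}

Our aim in this section is to show that a resilient equilibrium pays the miner no more than $W_0$. She could earn more off-chain if there were any gains from trade, so the equilibrium must then be trivial.

\subsection{Constant Interim Revenue and Gains from Trade}

The first two lemmas hold for any prior and in both cryptographic models.

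\begin{lemma}\label{lem:interim}
In a strongly collusion proof user BNE, $\E[\Rev(v)\mid v_i]=R$ for every user $i$ and every $v_i\ge0$. If $n=1$, then $R\le W_0$.
\end{lemma}

\begin{proof}
Put $\mathsf{rev}(v_i)=\E[\Rev(v)\mid v_i]$. The pair $(x_i,p_i)$ is truthful because the user best responds. The pair $(x_i,p_i-\mathsf{rev})$ is truthful because the cartel does. By Theorem~\ref{thm:myerson}, $\mathsf{rev}$ is constant. If $n=1$, then $R=\Rev(0)=P_1(0)-B(0)\le W_0$, since $P_1(0)=-u_1(0)\le0$.
\end{proof}

\begin{lemma}\label{lem:gains}
Suppose that $\OPT_n\le W_0$ for some $n\ge1$. Then $W_n(y)=W_0$ whenever all $y_i\le\vmax$, and every off-chain influence proof equilibrium with $n$ users is trivial. If moreover $\T$ is unbounded, then $\bB$ never includes a bid.
\end{lemma}

\begin{proof}
Fix $(x,b)\in K_n$, $0\le t<\vmax$ and $\varepsilon>0$. The miner makes the following offer. If all users report at least $t$, she realizes $(x,b)$ and charges user $i$ a total of $tx_i$. Otherwise she censors everyone and earns at least $W_0-\varepsilon$ on her own. Truthful reporting is optimal and gives nonnegative utility, and the first case has positive probability. Letting $\varepsilon\to0$ gives
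\[
t\sum_ix_i-b\le W_0 .
\]
Letting $t\to\vmax$ proves the claim about $W_n$, which is immediate if $\vmax=0$. If $\vmax=\infty$, it also shows that $x=0$. A single user can supply any input of bids to $\bB$, so no bid is ever included.

For bounded $\T$, an off-chain influence proof equilibrium satisfies
\[
W_0+\sum_i\E u_i(v_i)\le R+\sum_i\E u_i(v_i)=\E[v\cdot X(v)-B(v)]\le W_0 .
\]
So $u_i=0$ almost surely. If $x_i(z)>0$ for some $z<\vmax$, then $u_i(v_i)\ge(v_i-z)x_i(z)>0$ for all $v_i>z$. This event has positive probability, a contradiction.
\end{proof}

\subsection{Resilience in the Plaintext Model}

Let $C_i(v)=\Rev(v)+v_iX_i(v)-P_i(v)$ be the utility of the cartel containing user $i$. We write $(z,v_{-j})$ for the profile $v$ with $v_j$ replaced by $z$.

\begin{lemma}\label{lem:expost}
Consider a strongly collusion proof user BNE in the plaintext model. Fix a user $i$ and values $v_i,z\ge0$. For almost every $v_{-i}$ and every $j\ne i$,
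\begin{align}
C_i(v)&\ge C_i(z,v_{-i})+(v_i-z)X_i(z,v_{-i}),\label{eq:own}\\
C_i(v)&\ge C_i(z,v_{-j})-P_j(z,v_{-j}),\label{eq:replace}\\
P_j(v)&\ge0.\label{eq:nonneg}
\end{align}
\end{lemma}

\begin{proof}
The miner can apply her equilibrium strategy to a modified list of bids, fabricating those that nobody submitted. For \eqref{eq:own}, user $i$ submits his equilibrium bids for both $v_i$ and $z$, and she uses the second set in place of the first. For \eqref{eq:replace}, she censors $j$ and fabricates the bids that he would submit with value $z$. For \eqref{eq:nonneg}, she replaces $j$'s bids by copies, which changes $C_i$ by $-P_j(v)$.

In each case the gain is a function of the other users' bids, which she sees. She can therefore make the modification exactly when it helps. By strong collusion proofness, this happens with probability zero.
\end{proof}

For the rest of this subsection, $\T$ is continuous with finite mean and $q<1$. Call a value \emph{high} if it is at least $r$, and \emph{low} otherwise. Let $\eta_m$ be the expectation of $W_m(\varphi(v))$ when all $m$ values are conditioned to be high. Put $\Delta_m=\eta_m-\eta_{m-1}$. These numbers depend only on $\bB$ and $\T$. Lemma~\ref{lem:opt}, equation~\eqref{eq:restrict}, and the identity $\E[\varphi\mid\text{high}]=r$ give
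\begin{equation}\label{eq:eta}
\eta_0=W_0,\qquad 0\le\Delta_m\le r,\qquad \OPT_n=\E\,\eta_{\Bin(n,q)} .
\end{equation}

Given an equilibrium with $n$ users, let $\rho_m$ be its expected revenue conditioned on exactly $m$ values being high. Put $e_m=\rho_m-\rho_{m-1}$.

\begin{lemma}\label{lem:recurrence}
Consider a resilient plaintext equilibrium with $n\ge2$ users, and let $J\sim\Bin(n-1,q)$. Then:
\begin{enumerate}[(1)]
\item $\E\,e_{1+J}=0$.
\item $\Delta_1=0$, and $e_{m-1}-e_m=\Delta_m/(m-1)$ for $2\le m\le n$.
\item $e_{n-1}\ge0$.
\item $e_n\ge0$ if the equilibrium is miner simple, and $e_1\le0$ if it is ex-post individually rational.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A\subseteq[n]$, let $\E_A$ denote expectation given that the set of high users is $A$. Put $\rho(A)=\E_A\Rev$. Then $e_m$ is the average of $\rho(A)-\rho(A\setminus i)$ over all pairs with $i\in A$ and $|A|=m$. By Lemma~\ref{lem:interim}, expected revenue is the same whether user $i$ is high or low. Averaging over $i$ gives (1).

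We claim that a low user has $X_i=P_i=0$ almost surely. Lemma~\ref{lem:opt} gives $x_i=0$ on $[0,r)$, so $p_i\le0$ there. On the other hand, $P_i\ge0$ almost surely by \eqref{eq:nonneg}. The claim follows.

For (2), fix $i\in A$ and define, for $z\ge0$,
\[
\tilde x(z)=\E_AX_i(z,v_{-i}),\qquad
\tilde p(z)=\E_A\big[P_i(z,v_{-i})-\Rev(z,v_{-i})\big]+\rho(A\setminus i).
\]
This pair is truthful by \eqref{eq:own}. On $[0,r)$ we have $\tilde x=0$, so $\tilde p$ is constant there. Its average over low values is zero by the claim, so this constant is zero. Both sides of Lemma~\ref{lem:virtual}(2) therefore vanish on low values, and that lemma yields
\[
\E_AP_i-\big(\rho(A)-\rho(A\setminus i)\big)\le\E_A[\varphi(v_i)X_i].
\]
Sum over $i\in A$ and subtract $\E_AB$. Low users pay nothing, so
\[
\rho(A)-\sum_{i\in A}\big(\rho(A)-\rho(A\setminus i)\big)\le\E_AW_n(\varphi(v))=\eta_{|A|}.
\]
Hence $\rho_m-me_m\le\eta_m$ for $0\le m\le n$, where $me_m$ is read as zero for $m=0$.

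Average this inequality over $m\sim\Bin(n,q)$. The left side becomes $R-nq\,\E e_{1+J}=R$. The right side becomes $\OPT_n=R$. Every $m$ has positive probability, so
\[
\rho_m-me_m=\eta_m\qquad(0\le m\le n).
\]
Subtracting consecutive equations gives (2).

For (3), take $A=[n]\setminus i$ and $j\in A$. Average \eqref{eq:replace} under $\E_A$ and over an independent low value $z$. By the claim, the result is $\rho(A)\ge\rho(A\setminus j)$.

If the equilibrium is miner simple, the same replacement made by the miner alone gives $\Rev(v)\ge\Rev(z,v_{-j})-P_j(z,v_{-j})$ for each $z$ and almost every $v$. Hence $\rho([n])\ge\rho([n]\setminus j)$, and $e_n\ge0$.

Finally, $\Delta_1=0$ gives $\OPT_1=W_0$. So $W_1(v_i)=W_0$ almost surely, by Lemma~\ref{lem:gains}. Under ex-post individual rationality,
\[
\rho(\{i\})=\E_{\{i\}}[P_i-B]\le\E_{\{i\}}[v_iX_i-B]\le W_0=\rho_0 ,
\]
and so $e_1\le0$.
\end{proof}

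The numbers $e_m$ are nonincreasing and have mean zero, but only the last can be negative. It carries the weight $q^{n-1}$, which is too small to balance the others when $n$ is large.

\begin{theorem}\label{thm:plain}
Consider a plaintext process and a continuous prior with finite mean and $q<1$.
\begin{enumerate}[(1)]
\item If resilient equilibria exist for all sufficiently large $n$, then every resilient equilibrium is trivial.
\item For any single $n$, a resilient equilibrium is trivial if it is miner simple, or if it is ex-post individually rational, or if $\T$ is unbounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $d_m=\Delta_m/(m-1)\in[0,r]$ for $m\ge2$. If there is a resilient equilibrium with $n\ge3$ users, Lemma~\ref{lem:recurrence} gives
\[
0=\E\,e_{1+J}=e_{n-1}+\sum_{\ell=2}^{n-1}\Pr[J\le\ell-2]\,d_\ell-q^{n-1}d_n .
\]
Since $e_{n-1}\ge0$, we get $q^{n-1}d_n\ge\Pr[J\le\ell-2]\,d_\ell$ for every $2\le\ell<n$.

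Under the hypothesis of (1), suppose that some $d_\ell$ is positive. Then $d_n>0$ for all large $n$. Now take $\ell=n-1$. Since $\Pr[J\le n-3]\to1$ and $q^{n-1}\to0$, we get $d_n\ge2d_{n-1}$ for all large $n$. This contradicts $d_n\le r$. So all $\Delta_m$ vanish, and \eqref{eq:eta} gives $\OPT_n=W_0$ for every $n$. Lemma~\ref{lem:gains} proves (1).

For (2), the case $n=1$ follows from Lemmas~\ref{lem:interim} and~\ref{lem:gains}. Let $n\ge2$. If $e_n\ge0$ or $e_1\le0$, then the nonincreasing sequence $e_1,\dots,e_n$ with mean zero vanishes identically. Then $\Delta_1=\dots=\Delta_n=0$, so $\OPT_n=W_0$ and Lemma~\ref{lem:gains} applies. If $\T$ is unbounded, then $\Delta_1=0$ gives $\OPT_1=W_0$, and the last part of Lemma~\ref{lem:gains} applies.
\end{proof}

\subsection{Impossibility Without On-Chain Simplicity}

We can now prove the main theorem. The miner's strategy, like the users', may depend on $n$.

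\begin{theorem}\label{thm:main}
Fix a block-building process and an arbitrary prior $\T$. For each $n\ge1$, let $\sigma_n$ be an off-chain influence proof and strongly collusion proof user BNE with $n$ users. Then every $\sigma_n$ is trivial, provided that at least one of the following holds:
\begin{enumerate}[(a)]
\item every $\sigma_n$ is ex-post individually rational;
\item $\T$ is unbounded;
\item bids are in plaintext, and $\T$ is continuous with zero in its support.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R_n=\OPT_n$ be the revenue of $\sigma_n$. Lemma~\ref{lem:interim} gives $R_1\le W_0$. Case (b) now follows from Lemma~\ref{lem:gains}. In case (c) we may therefore assume that $\T$ is bounded, and Theorem~\ref{thm:plain}(1) applies.

In case (a) we show by induction that $R_n\le W_0$. Suppose that $R_{n-1}\le W_0$. By Lemma~\ref{lem:interim}, we may compute $R_n$ on profiles $v$ with $v_1=0$. On these profiles, individual rationality and \eqref{eq:restrict} give
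\[
\Rev(v)\le v\cdot X(v)-B(v)\le W_n(0,v_{-1})=W_{n-1}(v_{-1}).
\]
By Lemma~\ref{lem:gains}, the right side is almost surely $W_0$. Hence $R_n\le W_0$, and Lemma~\ref{lem:gains} shows that $\sigma_n$ is trivial.
\end{proof}

Together with Theorem~\ref{thm:fixed}, this gives a characterization.

\begin{corollary}
Let $\T$ be continuous with zero in its support, and fix one of the two cryptographic models. Some process has resilient equilibria for all $n$, not all trivial, if and only if the model is miner-gatekeeper and $\T$ is bounded.
\end{corollary}

\begin{remark}
Case (a) shows that the fixed-cost auction has to violate ex-post individual rationality. Its dependence on $n$ is needed too. Suppose that the equilibria are resilient and miner simple, and that all of them use the same user strategy and the same miner strategy. Then the zero-bid argument of \citet{GTW24} applies. With $n-1$ users, the miner can fabricate the bids of a user of value zero and earn $R_n+u_n(0)\ge R_n$. So $R_n\le R_{n-1}\le\dots\le R_1\le W_0$, and all the equilibria are trivial.
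\end{remark}

\subsection{The Exact Range of the Conjecture}

To settle the conjecture for all continuous priors, it remains to handle plaintext processes when $q$ may equal one.

\begin{lemma}\label{lem:constant}
For any prior, a miner simple and strongly collusion proof plaintext equilibrium satisfies $\Rev(v)=C_j(0,v_{-j})=R$ almost surely, for every user $j$.
\end{lemma}

\begin{proof}
If the miner censors $j$ and fabricates his bids for value zero, she earns $\Rev(0,v_{-j})-P_j(0,v_{-j})=C_j(0,v_{-j})$. She can do this exactly when it helps, so $\Rev(v)\ge C_j(0,v_{-j})$ almost surely. By Lemma~\ref{lem:interim}, the right side has expectation $R+u_j(0)\ge R$. So equality holds almost surely. Thus $\Rev$ is almost surely unchanged when any one coordinate is integrated out. Integrating out all coordinates gives $\Rev=R$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $\T$ be bounded and continuous. In a resilient, miner simple plaintext equilibrium, each $x_i$ is constant on $(\vmin,\vmax)$.
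\end{lemma}

\begin{proof}
We refine the entry-fee attack of \citet{GTW24}. Fix $i$, and numbers $\varepsilon>0$ and $t$ with $\vmin+\varepsilon<t<\vmax$. Let $\xi$ be an independent draw from $\T$ conditioned on $[\vmin,\vmin+\varepsilon]$. Put $\hat x=\E x_i(\xi)$, $\hat p=\E p_i(\xi)$ and $\gamma=u_i(t)-(t\hat x-\hat p)$. By Theorem~\ref{thm:myerson},
\[
\gamma=\E\int_\xi^t\big(x_i(z)-x_i(\xi)\big)\,dz\ \ge\ \int_{\vmin+\varepsilon}^t\big(x_i(z)-x_i(\vmin+\varepsilon)\big)\,dz=:L(\varepsilon)\ge0 .
\]

The miner collects reports off-chain and replaces $v_i$ by $\xi$ if $v_i<t$. Call the resulting profile $v'$. She builds the equilibrium block for $v'$. She charges user $i$ a total of $P_i(v')-\varepsilon+\gamma\ind{v_i\ge t}$, and each $j\ne i$ a total of $P_j(v')-\Rev(v')+R$.

The law of $v'$ is a product measure that is absolutely continuous with respect to $\T^n$. User $j\ne i$ has utility $C_j(v')-R$. By \eqref{eq:own}, he prefers to report truthfully. By \eqref{eq:own} with $z=0$ and Lemma~\ref{lem:constant}, his utility is nonnegative.

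User $i$ with value $t$ is indifferent between reporting truthfully and reporting below $t$. Every report of at least $t$ gives him allocation at least $\hat x$. It follows that truthful reporting is optimal for every value. His utility is nonnegative for $v_i\ge\vmin$, because $\hat p\le(\vmin+\varepsilon)\hat x$. Lower values have probability zero, and we let them opt out.

By Lemma~\ref{lem:constant}, the miner earns $R-\varepsilon+\gamma(1-F(t))$. By Lemma~\ref{lem:opt}, this is at most $R$. So $L(\varepsilon)\le\varepsilon/(1-F(t))$. But $L(\varepsilon)$ can only grow as $\varepsilon$ decreases, so $L$ is identically zero. Since $x_i$ is monotone and $t$ was arbitrary, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:conjecture}
Let $\T$ be continuous. Consider processes that have, for every $n$, a user BNE that is on-chain miner simple, off-chain influence proof and strongly collusion proof, with these equilibria not all trivial.
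\begin{enumerate}[(1)]
\item In the miner-gatekeeper model, such a process exists if and only if $\T$ is bounded.
\item In the plaintext model, such a process exists if and only if $\T$ is narrow.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence is Theorem~\ref{thm:fixed} and Proposition~\ref{prop:narrow}. Boundedness is necessary by Theorem~\ref{thm:main}(b). It remains to show that narrowness is necessary in plaintext.

By Lemma~\ref{lem:gains}, there is a least $n$ with $\OPT_n>W_0$. By Lemma~\ref{lem:interim}, $n\ge2$. In the equilibrium with $n$ users, let $\bar x_i$ be the constant from Lemma~\ref{lem:flat}. Put $S=\sum_i\bar x_i$ and $\bar b=\E B(v)$. For every $y\in\R_{\ge0}^n$,
\begin{equation}\label{eq:affine}
y\cdot\bar x-\bar b=\E[y\cdot X(v)-B(v)]\le W_n(y).
\end{equation}
Lemma~\ref{lem:opt} gives $\E[\varphi(v)\cdot\bar x-\bar b]=\E\,W_n(\varphi(v))>W_0$. In particular $S>0$, since $-\bar b\le W_0$. Comparing with \eqref{eq:affine}, we see that $\varphi(v)\cdot\bar x-\bar b=W_n(\varphi(v))\ge W_0$ almost surely. Writing $\varphi_*$ for the essential infimum of $\varphi(v_1)$, we obtain $\varphi_*S-\bar b\ge W_0$.

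Choose $i$ with $\bar x_i\le S/n$. Apply \eqref{eq:affine} with $y_i=0$ and all other coordinates equal to $\vmax$. By the minimality of $n$ and Lemma~\ref{lem:gains}, this gives $\vmax(S-\bar x_i)-\bar b\le W_0$. Therefore $\varphi_*\ge(1-1/n)\,\vmax\ge\vmax/2$.
\end{proof}

\subsection{A Sharp Threshold for a Fixed Number of Users}

Proposition~\ref{prop:posted} achieves resilience with encrypted bids once one buyer is expected at the monopoly price. For priors with exponential or heavier tails in the following sense, no process works in a smaller market.

\begin{theorem}\label{thm:threshold}
Let $\T$ have finite mean and a continuous, nonincreasing hazard rate $F'/(1-F)$ on $[0,\infty)$. Fix $n\ge1$. Some miner-gatekeeper process has a non-trivial resilient equilibrium with $n$ users if and only if $nq\ge1$. If $nq<1$, then in either model a process with a resilient equilibrium for $n$ users never includes a bid.
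\end{theorem}

\begin{proof}
The density is positive, so $q<1$. Thus $nq\ge1$ implies $n\ge2$, and Proposition~\ref{prop:posted} applies.

Conversely, consider any resilient equilibrium. The first-order condition says that $\tau(s)-s$ is the inverse hazard rate at $\tau(s)$. Since $\tau(s)\ge r$, this is at least the inverse hazard rate at $r$, which is $r$. Hence $\varphi(z)\le(z-r)^+$.

Let $G(s)=\E\,W_n(s,\varphi(v_2),\dots,\varphi(v_n))$, a convex function with right derivative $G'$. By Lemma~\ref{lem:opt}, the equilibrium outcome almost surely attains $W_n(\varphi(v))$. So for almost every $z$ and all $s\ge0$,
\[
G(s)\ge G(\varphi(z))+(s-\varphi(z))\,x_1(z).
\]
It follows that $x_1(z)\le G'(\varphi(z))\le G'(z-r)$ for Lebesgue-almost every $z\ge r$. The same lemma gives $u_1(r)=0$. Therefore $u_1(z)\le G(z-r)-G(0)$ for all $z\ge r$.

Let $\kappa=\sup\{x:(x,b)\in K_1\}$. The function $W_n$ is $\kappa$-Lipschitz in each coordinate, so
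\[
R=\E\,G(\varphi(v_1))\le G(0)+\kappa rq,\qquad G(s)\le W_1(s)+(n-1)\kappa rq .
\]
A cartel can censor all other users and realize any pair in $K_1$. Strong collusion proofness and Lemma~\ref{lem:interim} thus give
\[
W_1(z)\le R+u_1(z)\le W_1(z-r)+n\kappa rq\qquad(z\ge r).
\]
The slope of the convex function $W_1$ tends to $\kappa$. Letting $z\to\infty$ yields $\kappa r\le n\kappa rq$. If $nq<1$, then $\kappa=0$.
\end{proof}

For exponential values $q=1/e$, so resilience is achievable exactly when there are at least three users. The theorem also strengthens the prior-independent impossibility of \citet[Theorem 6.6]{GTW24}: it needs only one market size and neither simplicity assumption.

\begin{corollary}
Fix any $n\ge1$. If a block-building process has a resilient equilibrium with $n$ users for every regular prior with finite mean, then it never includes a bid.
\end{corollary}

\begin{proof}
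For $\beta>1$, the prior with $1-F(v)=(1+v)^{-\beta}$ is regular, has finite mean, and has hazard rate $\beta/(1+v)$. Here $r=1/(\beta-1)$ and $q=(1-1/\beta)^\beta$. Take $\beta$ close enough to $1$ that $nq<1$, and apply Theorem~\ref{thm:threshold}.
\end{proof}

\section{Conclusion}

Giving up simplicity does not reconcile off-chain influence proofness with strong collusion proofness, as long as users must never pay more than their values. For continuous priors with zero in the support, a TFM that has both properties at every market size needs encryption, bounded values, and users who accept ex-post losses. These three together suffice.

Two questions remain. Our constructions use unlimited supply, and we do not know for which priors they have analogues with a finite block. Also, without miner simplicity, we have not classified the plaintext model for bounded priors that have $q=1$ but are not narrow.

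\appendix

\section{The Constant-Revenue Conjecture}\label{app:constant}

\citet[Lemma 6.1]{GTW24} show that in a sequence of on-chain simple, strongly collusion proof equilibria, the expected revenue does not depend on $n$. Their Remark 6.2 conjectures that the revenue is constant with probability one. In the plaintext model, this follows from their lemma and Lemma~\ref{lem:constant}. With encryption it fails. Our example hides the reward behind honest users' bids, an idea from \citet{WSC24}.

\begin{proposition}
For the uniform prior on $[0,1]$, there is a miner-gatekeeper process in which truthful bidding is user simple, miner simple and strongly collusion proof for every $n$, but the revenue is not almost surely constant for any $n\ge2$.
\end{proposition}

\begin{proof}
Every bid of at least $1/2$ is included and pays $1/2$. So truthful bidding is dominant and ex-post individually rational. Let $f$ equal $0$ on $[0,1/2)$, $1$ on $[1/2,3/4)$, and $-1$ on $[3/4,\infty)$. The reward is $\frac12+\frac12\prod_jf(b_j)$ if there are at least two bids, and $\frac12$ otherwise. For $n\ge2$, it takes each of the values $0$, $\frac12$ and $1$ with positive probability.

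Since $\E f(v)=0$, the expected reward is $\frac12$ whenever an honest bid is forwarded. A cartel then gets at most $\frac12+(v-\frac12)^+$, its equilibrium utility, and the miner alone gets at most $\frac12$. The same bounds hold whenever the reward is at most $\frac12$. If no honest bid is forwarded, a larger reward requires the deviators to pay for at least two bids. The cartel then gets at most $v$, and the miner alone gets at most zero.
\end{proof}

\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:virtual}]
The maximum defining $\Pi(s)$ is attained, because $F$ is continuous and $t(1-F(t))\to0$. For $s<\vmax$ it is positive, so $s<\tau(s)<\vmax$. If $s<s'<\vmax$, adding the two optimality inequalities gives $F(\tau(s))\le F(\tau(s'))$. If also $\tau(s')<\tau(s)$, the two prices would sell equally often, and $\tau(s)$ would be strictly better at cost $s'$. So $\tau$ is nondecreasing. This gives the pointwise claims in (1).

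The function $\Pi$ is convex and tends to zero, and $-(1-F(\tau(s)))$ is a subgradient at $s$. Hence
\[
\Pi(s)=\int_s^\infty\Pr[v>\tau(s')]\,ds'=\E(\varphi(v)-s)^+ .
\]

Now let $t<\vmax$. Take any finite $s\ge0$ such that $\varphi\le s$ below $t$ and $\varphi\ge s$ above $t$, for example $s=\varphi(t)$. Then
\begin{equation}\label{eq:price}
\E\big[\varphi(v)\ind{v>t}\big]=\Pi(s)+s(1-F(t))\ge t(1-F(t)),
\end{equation}
with equality exactly when $t$ is an optimal price at cost $s$. The inequality is strict for $t<r$, where $s=0$. For $t\ge\vmax$, its two outer expressions are both zero.

For $\lambda\in(0,1)$, let $t_\lambda=\inf\{v:x(v)>\lambda\}$. Write $x$ as the integral of the indicators of these level sets. Theorem~\ref{thm:myerson} and the continuity of $F$ give
\[
\E\,p(v)=-u(0)+\int_0^1t_\lambda(1-F(t_\lambda))\,d\lambda,\qquad
\E[\varphi(v)x(v)]=\int_0^1\E\big[\varphi(v)\ind{v>t_\lambda}\big]\,d\lambda,
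\]
where empty level sets contribute zero. Now \eqref{eq:price} gives (2), including the consequences of equality.

In (3), a level set with $t_\lambda<\vmax$ is either $\{\varphi>s\}$ with $0\le s<\vmax$, or $\{\varphi\ge s\}$ with $0<s<\vmax$. Its infimum is the right limit or the left limit of $\tau$ at $s$, respectively. By continuity, both limits are optimal prices at cost $s$. So \eqref{eq:price} is an equality for every $\lambda$.
\end{proof}

\end{document}
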